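# A short proof of the averaging principle for diffusions in foliated spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a diffusion that preserves the compact leaves of a foliation, and add a drift of size $\varepsilon$. Gonzales-Gargate and Ruffino proved that, on the time scale $1/\varepsilon$, the transversal motion follows an averaged ODE, with an explicit error in $L^p$. We give a short proof of their theorem by differentiating a moving average of the transversal coordinate. It uses no partition of time and no maximal inequality for martingales, and it covers every $p\ge1$ and every length of the averaging window.

## 1. Introduction and set-up

When a slow quantity is driven by a fast one, it should respond only to the mean effect of the driver. An averaging principle turns this expectation into an estimate. For the deterministic theory and its history, see Sanders, Verhulst and Murdock [10]. For diffusions, the classical method is that of Khasminskii [6]: time is cut into blocks, and the slow variable is frozen on each block.

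Li [8] obtained such a principle for perturbations of completely integrable stochastic Hamiltonian systems. Gonzales-Gargate and Ruffino ([3], Theorem 4.1) extended it to foliations with compact leaves, and their theorem is the subject of this article. It was applied to foliated Brownian motion by Ruffino [9], and carried over to Lévy noise by Högele and Ruffino [5], Högele and da Costa [4], and da Costa, Högele and Ruffino [1].

The proof in [3] begins with a comparison of the perturbed and unperturbed paths in the supremum norm, treating horizontal and vertical coordinates separately. It then partitions a random time interval and estimates four errors: the comparison error, the ergodic error, a Riemann sum error and an incomplete last block. The extensions to Lévy noise follow the same general plan.

Here we replace the transversal coordinate $z$ by its mean $\bar z$ over a moving window. The two curves are uniformly close. The derivative of $\bar z$ is already a time average along the fast motion, so the Markov property shows that $\bar z$ nearly solves the averaged equation. No blocks or Riemann sums arise, and the two flows need only be compared at fixed times, which takes one application of Itô's formula.

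The moving window is borrowed from Eckhaus's method of local averages for ODEs ([2]; see also [10], Chapter 4). Comparing the two flows over a logarithmically long time is the strategy of [3]. Our contribution is to combine these ideas into a short proof. It relies only on Whitney's embedding theorem, Itô's formula, elementary inequalities, and existence, pathwise uniqueness and the Markov property for SDEs with Lipschitz coefficients.

*The set-up.* The assumptions are those of [3]. The Riemannian manifold $M$ carries a smooth foliation of codimension $d$ with compact leaves. Fix $x_0\in M$ and call its leaf $L$. We are given a relatively compact neighborhood $U$ of $L$, a bounded connected open set $V\subset\mathbf R^d$, and a diffeomorphism $\varphi:U\to L\times V$ with bounded derivative that sends leaves to the sets $L\times\{w\}$. The second component of $\varphi$ is denoted by $\pi$, and $\pi(x_0)=0$.

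Let $X_0,\dots,X_r$ be smooth vector fields tangent to the leaves, and let $K$ be any smooth vector field. Let $B$ be an $r$-dimensional Brownian motion for a filtration $(\mathcal F_u)$. We study

$$
dy^\varepsilon_u=X_0(y^\varepsilon_u)\,du+\sum_{k=1}^rX_k(y^\varepsilon_u)\circ dB^k_u+\varepsilon K(y^\varepsilon_u)\,du,\qquad y^\varepsilon_0=x_0. \tag{1}
$$

For $\varepsilon=0$, the solution starting at $x$ is written $F_u(x)$. It stays on the leaf of $x$.

Let $\tau^\varepsilon$ be the exit time of $y^\varepsilon$ from $U$, and put $g=d\pi(K):U\to\mathbf R^d$. Since $d\pi(X_k)=0$, the curve $\pi(y^\varepsilon_u)$ has the bounded derivative $\varepsilon g(y^\varepsilon_u)$ before $\tau^\varepsilon$. If $\tau^\varepsilon<\infty$, it therefore has a limit at $\tau^\varepsilon$, which we write as $\pi(y^\varepsilon_{\tau^\varepsilon})$. This limit lies in $\partial V$ because $L$ is compact.

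Throughout, $1\le p<\infty$ is fixed and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. Section 2 compares the two flows, Section 3 contains the moving average argument, and Section 4 states and proves the theorem.

## 2. A preliminary estimate

*The coordinate system.* Let $W$ be an open set with $0\in W$ and $\overline W\subset V$; it will be chosen in Section 4. Embed $L$ in some $\mathbf R^m$ and identify $U$ with $L\times V\subset\mathbf R^{m+d}$. Then $\pi$ is the linear projection onto $\mathbf R^d$.

Replace $X_0,\dots,X_r,K$ by smooth, compactly supported fields on $\mathbf R^{m+d}$ that agree with them on the compact set $L\times\overline W$. To do this, extend each component from the submanifold $L\times V$ and multiply by a cutoff. The vertical components of the $X_k$ are extended by zero. We keep the names of the fields, and set $g=\pi K$ on all of $\mathbf R^{m+d}$.

Let $F^\varepsilon_u(x)$ be the solution of the extended equation (1) starting at $x$. By pathwise uniqueness, solutions starting in $L\times W$ are unchanged up to their exit from this set. In particular $F^0_u(x)=F_u(x)$ for all $u\ge0$ and $x\in L\times W$. Define the transversal motion in slow time, and its exit time, by

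$$
z(s)=\pi\big(F^\varepsilon_{s/\varepsilon}(x_0)\big),\qquad \sigma=\inf\{s\ge0: z(s)\notin W\}.
$$

Since $\pi X_k=0$, the paths of $z$ are $C^1$, with

$$
z(0)=0,\qquad z'(s)=g\big(F^\varepsilon_{s/\varepsilon}(x_0)\big)\quad\text{for all }s\ge0. \tag{2}
$$

Also, $\sigma/\varepsilon$ is the exit time of $y^\varepsilon$ from $L\times W$, so

$$
s/\varepsilon<\tau^\varepsilon\quad\text{and}\quad F^\varepsilon_{s/\varepsilon}(x_0)=y^\varepsilon_{s/\varepsilon}\qquad\text{for all finite }s\le\sigma. \tag{3}
$$

Let $b=X_0+\frac12\sum_{k=1}^r(DX_k)X_k$ be the unperturbed Itô drift. Choose $\lambda>0$ bounding $\sup|K|$ and the Lipschitz constants of $K,b,X_1,\dots,X_r$. Then $|g|\le\lambda$, and $g$ is $\lambda$-Lipschitz. Put $c=2\lambda+rp\lambda^2/2$.

The following lemma is the usual estimate for dependence on initial data (cf. Kunita [7]), with $\varepsilon$ treated as an extra coordinate.

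**Lemma 2.1.** *For all $x\in\mathbf R^{m+d}$, $u\ge0$ and $\varepsilon>0$,*

$$
\|F^\varepsilon_u(x)-F^0_u(x)\|_p\le\varepsilon e^{cu}.
$$

*Proof.* Let $\xi_u=(F^\varepsilon_u(x)-F^0_u(x),\,\varepsilon)\in\mathbf R^{m+d+1}$. Subtracting the two Itô equations gives $d\xi=a_0\,du+\sum_{k=1}^r a_k\,dB^k$, where

$$
|a_0|\le\lambda|\xi|+\lambda\varepsilon\le2\lambda|\xi|,\qquad |a_k|\le\lambda|\xi|\quad(k\ge1).
$$

The process $\xi$ is bounded, because the fields have compact support, and $|\xi|\ge\varepsilon$. Away from the origin the function $|\xi|^p$ is smooth. Its gradient has norm $p|\xi|^{p-1}$, and its Hessian has operator norm at most $p^2|\xi|^{p-2}$. Itô's formula therefore applies, its stochastic integral has mean zero, and

$$
\mathbb E|\xi_u|^p\le\varepsilon^p+pc\int_0^u\mathbb E|\xi_s|^p\,ds.
$$

Gronwall's inequality gives $\mathbb E|\xi_u|^p\le\varepsilon^pe^{pcu}$. ∎

## 3. Averaging on the leaves

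As in [3], each leaf $\pi^{-1}(w)$ carries an ergodic invariant probability measure $\mu_w$ of the unperturbed system. The averaged vector field is

$$
Q(w)=\int g\,d\mu_w,\qquad w\in V.
$$

In this definition and in (4) below, $g$ and $F$ refer to the original system. We use them only over $W$, where the extension of Section 2 changes nothing. In this section $Q$ need only be Borel measurable.

*The rate of convergence on the leaves.* Ergodic averages have no universal speed of convergence, so the theorem of [3] is expressed through a rate $\eta$, uniform over $U$:

$$
\Big\|\frac1T\int_0^Tg(F_u(x))\,du-Q(\pi(x))\Big\|_p\le\eta(T),\qquad x\in U,\ T>0. \tag{4}
$$

In [3] this bound is imposed on each of the $d$ coordinates. Passing to the vector form multiplies $\eta$ by at most $d$, which affects only constants. The case of interest is $\eta(T)\to0$, but our estimates hold for every function satisfying (4), monotone or not.

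The next lemma measures how far $z$ is from solving the averaged equation.

**Lemma 3.1.** *For $s\le\sigma$ let $\delta(s)=z(s)-\int_0^sQ(z(u))\,du$. Then, for all $t,T,\varepsilon>0$,*

$$
\Big\|\sup_{s\le t\wedge\sigma}|\delta(s)|\Big\|_p\le t\,\eta(T)+(1+\lambda t)\,\varepsilon e^{cT}.
$$

*Proof.* Introduce the moving average

$$
\bar z(s)=\frac1T\int_0^Tz(s+\varepsilon u)\,du.
$$

The window may reach past $\sigma$. This is harmless, because (2) holds at all times. By (2),

$$
|\bar z(s)-z(s)|\le\lambda\varepsilon T,\qquad \bar z'(s)=\frac1T\int_0^Tg\big(F^\varepsilon_{s/\varepsilon+u}(x_0)\big)\,du. \tag{5}
$$

For $x\in L\times W$, Lemma 2.1, inequality (4) and Minkowski's inequality give

$$
\Big\|\frac1T\int_0^Tg(F^\varepsilon_u(x))\,du-Q(\pi(x))\Big\|_p\le\eta(T)+\lambda\varepsilon e^{cT}. \tag{6}
$$

Set $R(s)=\mathbf 1_{\{s<\sigma\}}\big(\bar z'(s)-Q(z(s))\big)$. For fixed $s$, the event $\{s<\sigma\}$ belongs to $\mathcal F_{s/\varepsilon}$, and on it the point $F^\varepsilon_{s/\varepsilon}(x_0)$ lies in $L\times W$. By (5) and the Markov property at the deterministic time $s/\varepsilon$, we may apply (6) at this point, conditionally on $\mathcal F_{s/\varepsilon}$. Hence

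$$
\|R(s)\|_p\le\eta(T)+\lambda\varepsilon e^{cT}. \tag{7}
$$

For $s\le\sigma$, the fundamental theorem of calculus gives

$$
\delta(s)=(z-\bar z)(s)-(z-\bar z)(0)+\int_0^sR(u)\,du.
$$

Therefore

$$
\sup_{s\le t\wedge\sigma}|\delta(s)|\le2\lambda\varepsilon T+\int_0^t|R(u)|\,du.
$$

Take $L^p$ norms, and use Minkowski's inequality, (7) and $2\lambda T\le cT\le e^{cT}$. ∎

## 4. The averaging principle

To pass from an approximate solution of the averaged equation to the exact one, we use the regularity assumption of [3].

**Hypothesis (H).** The map $Q:V\to\mathbf R^d$ is Lipschitz, with constant $\ell$.

Let $v$ solve

$$
v'=Q(v),\qquad v(0)=0,
$$

and let $T_0\in(0,\infty]$ be the time at which $v$ arrives at $\partial V$. The error to be estimated is

$$
\mathcal E_t=\sup_{s\le t}\big|\pi\big(y^\varepsilon_{(s/\varepsilon)\wedge\tau^\varepsilon}\big)-v(s)\big|.
$$

**Theorem 4.1.** *Assume (H), and let $1\le p<\infty$.*

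**(1)** *For each $0<t<T_0$ there are positive constants $C=C(t)$ and $c=c(t)$ such that*

$$
\|\mathcal E_t\|_p\le C\big(\varepsilon e^{cT}+\eta(T)\big)\qquad\text{for all }\varepsilon,T>0. \tag{8}
$$

*In particular, given $\alpha\in(0,1)$ and $\beta\in(0,1/2)$, there are $C_1(t)$ and $C_2(t)$ such that*

$$
\|\mathcal E_t\|_p\le C_1(t)\,\varepsilon^\alpha+C_2(t)\,\eta\big(t|\ln\varepsilon|^{2\beta/p}\big)\qquad\text{for all }\varepsilon\in(0,1). \tag{9}
$$

**(2)** *For $\gamma>0$ let $T_\gamma=\inf\{s>0:\operatorname{dist}(v(s),\partial V)\le\gamma\}$. For all $\varepsilon\in(0,1)$ and every finite $t\in(0,T_\gamma]$,*

$$
\mathbb P(\varepsilon\tau^\varepsilon<t)\le\gamma^{-p}\Big[C_1(t)\,\varepsilon^\alpha+C_2(t)\,\eta\big(t|\ln\varepsilon|^{2\beta/p}\big)\Big]^p. \tag{10}
$$

Estimate (9), together with (10) at $t=T_\gamma$, is Theorem 4.1 of [3]. There the range $1\le p<2$ requires additional assumptions, which are not needed here. Values $\varepsilon\ge1$ are trivial, since $\mathcal E_t\le\operatorname{diam}V$.

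*Proof.* Put $\rho=\frac12\operatorname{dist}(v([0,t]),\partial V)>0$. Apply Sections 2 and 3 with $W$ equal to the open $\rho$-neighborhood of $v([0,t])$. This choice, and hence $\lambda$ and $c$, does not depend on $\varepsilon$ or $T$.

For $s\le t\wedge\sigma$, Hypothesis (H) gives

$$
|z(s)-v(s)|\le|\delta(s)|+\ell\int_0^s|z(u)-v(u)|\,du.
$$

By Gronwall's inequality,

$$
D:=\sup_{s\le t\wedge\sigma}|z(s)-v(s)|\le e^{\ell t}\sup_{s\le t\wedge\sigma}|\delta(s)|.
$$

If $\sigma>t$, then $\mathcal E_t=D$ by (3). If $\sigma\le t$, then $z(\sigma)\notin W$, so $D\ge\rho$, while $\mathcal E_t\le\operatorname{diam}V$. As $\rho\le\operatorname{diam}V$, in both cases

$$
\mathcal E_t\le\rho^{-1}(\operatorname{diam}V)\,D.
$$

Lemma 3.1 now proves (8), with $C=\rho^{-1}(\operatorname{diam}V)\,e^{\ell t}(1+t+\lambda t)$.

Taking $T=t|\ln\varepsilon|^{2\beta/p}$ in (8) gives (9), with

$$
C_2=C,\qquad C_1=C\,\sup_{a>0}\exp\big(ct\,a^{2\beta/p}-(1-\alpha)a\big).
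$$

The supremum is finite because $2\beta/p<1$ and $\alpha<1$.

For part (2), every finite $t\le T_\gamma$ is smaller than $T_0$, by continuity of $v$. Suppose that $s=\varepsilon\tau^\varepsilon<t$. Then $\pi(y^\varepsilon_{\tau^\varepsilon})\in\partial V$, whereas $\operatorname{dist}(v(s),\partial V)>\gamma$, so $\mathcal E_t>\gamma$. Markov's inequality and (9) give (10). ∎

**Remark 4.2.** The choice $T=(1-\alpha)|\ln\varepsilon|/c$ in (8) gives, for $\varepsilon\in(0,1)$,

$$
\|\mathcal E_t\|_p\le C\varepsilon^\alpha+C\eta\big((1-\alpha)|\ln\varepsilon|/c\big).
$$

A rate of this form was obtained in [4] for foliated Lévy diffusions.

### 4.1. An example

The freedom to choose $T$ can matter. Let $M=(\mathbf R/2\pi\mathbf Z)\times\mathbf R^d$, with coordinates $(\theta,w)$, be foliated by circles. Take $X_0=\partial_\theta$, no noise, and any smooth $K$. Then $Q$ is the mean of $g$ in $\theta$, and (H) holds on every bounded $V$.

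With the rate $\eta(T)=O(1/T)$, estimate (9) gives only a negative power of $|\ln\varepsilon|$. However, the time average over one full turn is exactly $Q$, so (4) allows $\eta(2\pi)=0$. Taking $T=2\pi$ in (8) recovers the classical error $O(\varepsilon)$ of periodic averaging.

This order is attained. For $d=1$, $V=(-1,1)$, $x_0=(0,0)$ and $K=\cos\theta\,\partial_w$, we have $v\equiv0$ and $\pi(y^\varepsilon_{s/\varepsilon})=\varepsilon\sin(s/\varepsilon)$ for every $\varepsilon\in(0,1)$.
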